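# A short construction of the big Heegner point Kolyvagin system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zerman proved that the big Heegner classes of Longo and Vigni give a modified universal Kolyvagin system for the anticyclotomic deformation of a Hida family. We give a short proof. The finite–singular relation comes from evaluating one cocycle identity at Frobenius and cancelling $\mathrm{Fr}_\ell^2-1$ before reducing the coefficients. The proof works at every Kolyvagin prime, needs no big image hypothesis, and shows that the twisting automorphism can be taken to be Frobenius itself.

## 1. Introduction

**Previous results.** Howard [Ho1] organised Kolyvagin's derivatives of Heegner points into a Kolyvagin system. For Hida families, Fouquet [F] built Kolyvagin systems for individual specialisations. Büyükboduk [B] treated the whole family under the classical Heegner hypothesis.

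The quaternionic case is the main theorem of Zerman [Z, Theorem A]. It assumes (A1)–(A4) of §2 and

> **(BI)** the Galois image in the self-dual big representation contains the scalars $\mathbb Z_p^\times$.

It concludes that, for some infinite set of primes $\mathcal P'$ and some automorphisms $\chi_{n,\ell}$, there is a modified universal Kolyvagin system whose bottom class is the Iwasawa-theoretic big Heegner class. Mastella and Zerman [MZ] give an axiomatic version, also under a big image hypothesis.

These are the only proofs I know. Both rest on a computation of Nekovář [N1, §§7–9]. In the notation of §2, it yields
$$\frac{(\ell+1)F_\ell-T(\ell)}{p^s}\,\kappa_n(\phi_\ell)=\frac{(\ell+1)\mp T(\ell)F_\ell}{p^s}\,\kappa_{n\ell}(\sigma_\ell).$$
One then uses (BI) and Chebotarev's theorem to select primes at which both operators are invertible.

**What is new.** If $F^2-aF+\ell=0$, then
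$$a-(\ell+1)F=(F^2-1)(F-a).\tag{1}$$
The operator $F^2-1$ kills the finite quotients in which Kolyvagin's classes live, but it is injective on the big representation. Cancelling it there gives
$$\kappa_{n\ell}(\sigma_\ell)=F_\ell\,\kappa_n(\phi_\ell)$$
in a few lines (§5.3). This removes Nekovář's explicit extension of cocycles, the division by $p^s$, the selection of primes and hypothesis (BI). We obtain Zerman's theorem with $\mathcal P'$ the set of *all* Kolyvagin primes and $\chi_{n,\ell}=F_\ell$.

Two further choices shorten the rest. We put the anticyclotomic variable into the coefficients from the start, which avoids semi-local cohomology. We also descend along $p$-extensions, as in [B], which avoids the universal norm argument at $p$ in [Z, §4.4].

The derivative operators are Kolyvagin's. The lifting arguments at primes dividing $Np$ adapt those of [B] and [Z, §4.1]. For CM points on abelian varieties, a finite–singular relation twisted by Frobenius appears in [N2, §5].

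The arithmetic inputs are those quoted in [Z], together with Deligne's bound. No result of [Z] or [MZ] is used. We do not revisit the application to the main conjecture [Z, Theorem B], which takes the Kolyvagin system as input and uses (BI) again.

## 2. Setting and statement

### 2.1. The representation

Let $p\nmid 6N$, and let $f\in S_k(\Gamma_0(Np),\omega^j)$ be an ordinary $p$-stabilised newform of weight $k\ge2$. Let $K\neq\mathbb Q(\sqrt{-1}),\mathbb Q(\sqrt{-3})$ be an imaginary quadratic field of discriminant $D_K$. We assume:

* **(A1)** The residual representation of $f$ is irreducible and $p$-distinguished.
* **(A2)** The class number of $K$ is prime to $p$, and $(D_K,Np)=1$. Moreover $N=N^+N^-$, where the primes dividing $N^+$ split in $K$ and $N^-$ is a square-free product of an even number of inert primes.

Let $R$ be the integrally closed branch of the Hida family through $f$. It is a two-dimensional complete local normal domain, finite over $\mathbb Z_p[[1+p\mathbb Z_p]]$. It contains the Hecke operators $T(\ell)$ and the unit $U_p$. Let $T$ be the twist of Hida's representation by $\Theta^{-1}$, where $\Theta$ is the critical character. We use the following facts [Ho2, §2], [LV, §5].

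* $T$ is free of rank two, unramified outside $Np$, and has cyclotomic determinant. Its residual representation $\bar T$ is absolutely irreducible.
* For $\ell\nmid Np$, put $\theta_\ell=\Theta(\mathrm{Fr}_\ell)$. The trace of $\mathrm{Fr}_\ell$ on $T$ is $a_\ell=\theta_\ell^{-1}T(\ell)$. Specialisation at $f$ sends $a_\ell^2$ to $a_\ell(f)^2/(\omega^j(\ell)\ell^{k-2})$.
* At each place above $p$ there is an exact sequence of local Galois modules $0\to T^+\to T\to T^-\to0$, with $T^\pm$ free of rank one.

The remaining hypotheses concern places $v$ of $K$, with inertia groups $I_v$.

* **(A3)** For $v\mid N$, the $R$-module $H^1(I_v,T)$ is free.
* **(A4)** For $v\mid p$, we have $H^0(K_v,\bar T^-)=0$.

Let $K[c]$ be the ring class field of conductor $c$, and let $K(c)$ be the maximal $p$-extension of $K$ inside it. The fields $K_t=K(p^{t+1})$ are the layers of the anticyclotomic $\mathbb Z_p$-extension $K_\infty$. Put
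$$S=R[[\mathrm{Gal}(K_\infty/K)]],\qquad \mathbb T=T\otimes_RS,\qquad \mathbb T_t=T\otimes_RR[\mathrm{Gal}(K_t/K)],$$
with $G_K$ acting on both factors. In [Z], $T$, $S$ and $\mathbb T$ are called $\mathbf T^\dagger$, $\mathcal R^{\rm ac}$ and $\mathbf T^{\rm ac}$.

Cohomology is continuous, so $H^1$ commutes with the inverse limits of profinite modules that occur below. Galois elements act on cocycles by $(g\xi)(h)=g\,\xi(g^{-1}hg)$.

Let $W$ be a quotient of $\mathbb T$ by an ideal of $S$, and let $w$ be a finite place of a finite extension $L/K$. Put
$$Q(L_w,W)=\begin{cases}H^1(I_w,W)&w\nmid p,\\ H^1(L_w,W^-)&w\mid p.\end{cases}$$
A class is *Greenberg at $w$* if its image in $Q(L_w,W)$ is zero.

### 2.2. Inert primes

Let $\mathcal P$ be the set of primes $\ell\nmid Np$ inert in $K$, and let $\mathcal N$ be the set of their square-free products. For $\ell\in\mathcal P$ write $\lambda=\ell\mathcal O_K$.

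If $\ell\nmid c$, then $\lambda$ splits completely in $K[c]$. The field $K[c\ell]=K[c]K[\ell]$ is cyclic of degree $\ell+1$ over $K[c]$, totally ramified above $\lambda$. We fix a place $w_\ell\mid\ell$ of $\bar{\mathbb Q}$ and choose in its decomposition group:

* an element $\sigma_\ell\in I_\lambda$ generating $\mathcal G_\ell=\mathrm{Gal}(K[\ell]/K[1])$;
* a Frobenius element $\phi_\ell\in G_{K_\lambda}$ fixing $K[\ell]$, and hence every $K[c]$ with $\ell^2\nmid c$.

Write $\ell+1=q_\ell d_\ell$, with $q_\ell$ a power of $p$ and $p\nmid d_\ell$. For $n\in\mathcal N$, (A2) shows that $\mathrm{Gal}(K(n)/K)$ is the direct product over $\ell\mid n$ of cyclic groups of order $q_\ell$, generated by the $\sigma_\ell$.

Let $F_\ell$ be the action on $T$ of the Frobenius $\mathrm{Fr}_{w_\ell}\in G_{\mathbb Q}$, extended $S$-linearly to $\mathbb T$. Since $\lambda$ splits completely in $K_\infty$, the element $\phi_\ell$ acts on $\mathbb T$ as $F_\ell^2$. By Cayley–Hamilton,
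$$F_\ell^2-1=a_\ell F_\ell-(\ell+1).\tag{2}$$

### 2.3. Big Heegner classes

For $c$ prime to $ND_K$, Longo and Vigni construct classes $X_c\in H^1(K[c],T)$ with the following properties. Here $\ell\in\mathcal P$ and $\ell\nmid c$.

* **(H1)** [LV, Corollaries 8.2, 8.4]. We have $\mathrm{cor}_{K[cp]/K[c]}X_{cp}=U_pX_c$ and $\mathrm{cor}_{K[c\ell]/K[c]}X_{c\ell}=T(\ell)X_c$.
* **(H2)** [LV, Proposition 10.1]. There is a nonzero $r\in R$ such that every $rX_c$ is Greenberg at all places. In particular, $X_c$ is unramified outside $Np$.
* **(H3)** [LV, Proposition 8.7]. For every place $w\mid\ell$ of $\bar{\mathbb Q}$, the classes $X_{c\ell}$ and $\theta_\ell\,\mathrm{Fr}_wX_c$ have the same image in $H^1(K[c\ell]_w,T)$.

In (H3), $\theta_\ell\,\mathrm{Fr}_w$ is Frobenius acting through the *untwisted* representation. The source does not display the factor $\theta_\ell$. In §6 we justify it, and we also show that our argument proves Zerman's Theorem A with either normalisation.

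### 2.4. The theorem

For a proper open ideal $J\subset S$, let $\mathcal N_J$ be the set of $n\in\mathcal N$ such that $\ell+1,\,a_\ell\in J$ for all $\ell\mid n$. For such $\ell$, (2) shows that $G_{K_\lambda}$ acts trivially on $\mathbb T/J\mathbb T$. So a class in $H^1(K,\mathbb T/J\mathbb T)$ localises to a homomorphism on $G_{K_\lambda}$, which we may evaluate at $\sigma_\ell$ and $\phi_\ell$.

**Theorem.** *Assume (A1)–(A4). There are classes $\kappa_n\in H^1(K,\mathbb T/J\mathbb T)$, for all $J$ and all $n\in\mathcal N_J$, compatible as $J$ varies, with the following properties.*

**(a)** *For $v\nmid n$, the localisation of $\kappa_n$ at $v$ lifts to a Greenberg class in $H^1(K_v,\mathbb T)$.*

**(b)** *For $\ell\mid n$, the class $\kappa_n$ is transverse at $\lambda$: it restricts to zero over $K(\ell)_{w_\ell}$.*

**(c)** *For $n\ell\in\mathcal N_J$, we have $\kappa_{n\ell}(\sigma_\ell)=F_\ell\,\kappa_n(\phi_\ell)$.*

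**(d)** *The class $\kappa_1$ is the reduction of*
$$z_\infty=\varprojlim_t\ \mathrm{cor}_{K[p^{t+1}]/K_t}\,U_p^{-t}X_{p^{t+1}}\in\varprojlim_tH^1(K_t,T)=H^1(K,\mathbb T).$$

We translate this into the language of [Z, §3.3]. Put $\omega_m=[1+p]^{p^{m-1}}-1\in R$, and let $\gamma$ generate $\mathrm{Gal}(K_\infty/K)$. Universal Kolyvagin systems are defined using the cofinal family of open ideals
$$J_{t,m,s}=(\omega_m,\ p^s,\ \gamma^{p^t}-1).$$
The set $\mathcal P_{m,s}$ of Kolyvagin primes consists of the $\ell\in\mathcal P$ whose Frobenius is conjugate to complex conjugation in $\mathrm{Gal}(K(T/(\omega_m,p^s)T)/\mathbb Q)$. It is infinite by Chebotarev's theorem.

**Corollary** (Zerman's Theorem A, strengthened). *Assume (A1)–(A4). Take $\mathcal P'=\mathcal P_{1,1}$ and $\chi_{n,\ell}=F_\ell$. There is*
$$\boldsymbol\kappa\in\overline{\mathbf{KS}}(\mathbb T,\mathcal F_{\rm Gr},\mathcal P',\{\chi_{n,\ell}\})\quad\text{with}\quad\boldsymbol\kappa(1)=z_\infty.$$
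*By restriction, the same holds for smaller sets $\mathcal P'$, including the one chosen in [Z, §4.3].*

*Proof.* Complex conjugation has determinant $-1$ and trace $0$ on $T$. Hence square-free products of primes in $\mathcal P_{m,s}$ lie in $\mathcal N_{J_{t,m,s}}$.

Consider the elements $\kappa_n\otimes\bigotimes_{\ell\mid n}\sigma_\ell$. Axiom (K1) of [Z] requires the propagated Greenberg condition away from $n$ and the transverse condition at $n$. These are (a) and (b). The twisted finite–singular map is defined by evaluation at $\phi_\ell$ and $\sigma_\ell$, so axiom (K2) is (c). Compatibility in $J$ gives a universal system, and (d) identifies its bottom class. ∎

From now on we fix $J$ and put $M=\mathbb T/J\mathbb T$.

## 3. Three preliminary lemmas

**Lemma 1.** *Let $\ell\in\mathcal P$.*

*(i) The operator $F_\ell^2-1$ is injective on $\mathbb T$.*

*(ii) Let $L=K[c]$ or $K(c)$, with $\ell^2\nmid c$. Let $\xi$ be a cocycle on $G_L$ with values in $T$ or $\mathbb T$, whose class is unramified at $w_\ell$. Then $(\sigma\xi)(\phi_\ell)=\xi(\phi_\ell)$ for all $\sigma\in I_\lambda$. If $\xi$ has values in $T$, then also $(\mathrm{Fr}_{w_\ell}\xi)(\phi_\ell)=F_\ell\,\xi(\phi_\ell)$.*

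*Proof.* (i) The determinant is $(\ell+1)^2-a_\ell^2$. By Deligne's bound $|a_\ell(f)|\le2\ell^{(k-1)/2}$ [D, Théorème 8.2], the specialisation of $a_\ell^2$ at $f$ has absolute value at most $4\ell<(\ell+1)^2$. So the determinant is a nonzero element of the domain $S$.

(ii) Inertia acts trivially on the coefficients, so $\xi$ vanishes on $G_L\cap I_\lambda$. For $g=\sigma$ or $\mathrm{Fr}_{w_\ell}$, we have $g^{-1}\phi_\ell g\in\phi_\ell(G_L\cap I_\lambda)$. Hence $(g\xi)(\phi_\ell)=g\,\xi(\phi_\ell)$. ∎

**Lemma 2.** *Let $B$ be a finitely generated $S$-module, $L/K$ a finite Galois $p$-extension, and $w\mid v\mid p$ places of $L$ and $K$. Then*
$$H^0(L,\mathbb T\otimes_SB)=0,\qquad H^0(L_w,\mathbb T^-\otimes_SB)=0,\qquad H^2(K_v,\mathbb T^+\otimes_SB)=0.$$

*Proof.* By dévissage and passage to the limit, we may take $B$ to be the residue field. The limit is harmless for $H^2$ because local $H^1$ of a finite module is finite.

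The subspace $\bar T^{G_K}$ is $G_{\mathbb Q}$-stable. If it were nonzero, $\bar T$ would factor through a group of order two, contradicting absolute irreducibility. So $\bar T^{G_K}=0$. A $p$-group acting on a nonzero $\mathbb F_p$-space fixes a nonzero vector. The first two claims therefore follow from this vanishing and from (A4).

The third claim is Tate dual to (A4), since $\bar T^+\otimes\bar T^-=\det\bar T$ is cyclotomic. ∎

**Lemma 3.** *For $v\mid N$, the $S$-module $H^1(I_v,\mathbb T)$ is free, and $\mathbb T^{I_v}\to M^{I_v}$ is surjective.*

*Proof.* The group $I_v$ has a normal subgroup $I'$ of pro-order prime to $p$ with $I_v/I'\cong\mathbb Z_p$. Let $\tau$ generate this quotient. The group $I'$ acts on $T$ through a finite group, and averaging over it cuts out the direct summand $P=T^{I'}$.

Let $B$ be $R$, $S$ or $S/J$. Since $I_v$ acts trivially on $B$, the groups $H^0(I_v,T\otimes_RB)$ and $H^1(I_v,T\otimes_RB)$ are the kernel and cokernel of $\tau-1$ on $P\otimes_RB$. By (A3), the exact sequence
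$$0\to T^{I_v}\to P\xrightarrow{\tau-1}P\to H^1(I_v,T)\to0$$
is split. Hence $H^i(I_v,T\otimes_RB)=H^i(I_v,T)\otimes_RB$ for $i=0,1$. ∎

## 4. The classes

For $n\in\mathcal N$ and $t\ge0$, put $E_{n,t}=K[np^{t+1}]$ and
$$Y_{n,t}=\Big(\prod_{\ell\mid n}\theta_\ell^{-1}\Big)U_p^{-t}X_{np^{t+1}},\qquad z_{n,t}=\mathrm{cor}_{E_{n,t}/K(n)}(Y_{n,t}\otimes1)\in H^1(K(n),\mathbb T_t).$$
This makes sense because $K_t\subset E_{n,t}$. By (H1), the $z_{n,t}$ are compatible in $t$. They define classes $z_n\in H^1(K(n),\mathbb T)$ with
$$\mathrm{cor}_{K(n\ell)/K(n)}\,z_{n\ell}=a_\ell z_n.\tag{3}$$
Shapiro's isomorphism $H^1(K_t,T)\to H^1(K,\mathbb T_t)$ is $\xi\mapsto\mathrm{cor}_{K_t/K}(\xi\otimes1)$. Hence $z_1=z_\infty$.

**Lemma 4.** *(i) The class $z_n$ is Greenberg at every place of $K(n)$.*

*(ii) For $n\ell\in\mathcal N$ and $g\in\mathbb Z[G_K]$,*
$$(gz_{n\ell})(\phi_\ell)=d_\ell F_\ell\,(gz_n)(\phi_\ell)\quad\text{in }\mathbb T/(\phi_\ell-1)\mathbb T.\tag{4}$$

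*Proof.* (i) Extension of coefficients, corestriction and inverse limits preserve the property of being Greenberg everywhere. So $rz_n$ has this property, by (H2). It remains to see that $Q(K(n)_w,\mathbb T)$ has no $r$-torsion.

For $w\nmid Np$, this group is $\mathrm{Hom}(I_w,\mathbb T)$. For $w\mid N$, it is free by Lemma 3, since $K(n)/K$ is unramified at $w$. For $w\mid p$, its $r$-torsion is a quotient of $H^0(K(n)_w,\mathbb T^-/r\mathbb T^-)$, which vanishes by Lemma 2.

(ii) Write $\phi=\phi_\ell$ and let $g\in G_K$. Apply $g$ to (H3) at the place $g^{-1}w_\ell$, and evaluate at $\phi$. Lemma 1(ii) gives
$$(gY_{n\ell,t})(\phi)=F_\ell\,(gY_{n,t})(\phi)\quad\text{in }T/(\phi-1)T.$$
The restriction of a corestriction is the sum of the conjugates. Therefore
$$(gz_{n,t})(\phi)=\sum_{h\in\mathrm{Gal}(E_{n,t}/K(n))}(ghY_{n,t})(\phi)\otimes(gh)|_{K_t},$$
and likewise for $n\ell$.

By ramification at $\lambda$, we have $K(n\ell)\cap E_{n,t}=K(n)$. So $\mathrm{Gal}(E_{n\ell,t}/K(n\ell))$ maps onto $\mathrm{Gal}(E_{n,t}/K(n))$, with kernel of order $(\ell+1)/q_\ell=d_\ell$. Comparing the two sums proves (4) in $\mathbb T_t/(\phi-1)\mathbb T_t$ for every $t$. The claim follows because $(\phi-1)\mathbb T$ is closed. ∎

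Kolyvagin's derivative operators are
$$D_\ell=\sum_{i=0}^{q_\ell-1}i\,\sigma_\ell^i,\qquad D_n=\prod_{\ell\mid n}D_\ell.$$
In the group ring of $\mathrm{Gal}(K(n\ell)/K)$ we have $(\sigma_\ell-1)D_\ell=q_\ell-\sum_{i=0}^{q_\ell-1}\sigma_\ell^i$. So (3) gives
$$(\sigma_\ell-1)D_{n\ell}z_{n\ell}=q_\ell D_nz_{n\ell}-a_\ell\,\mathrm{res}\,D_nz_n\quad\text{in }H^1(K(n\ell),\mathbb T).\tag{5}$$

For $n\in\mathcal N_J$, it follows that the image of $D_nz_n$ in $H^1(K(n),M)$ is invariant under $\mathrm{Gal}(K(n)/K)$. By Lemma 2, $H^0(K(n),M)=0$. Inflation–restriction therefore gives a unique class
$$\kappa_n\in H^1(K,M)\quad\text{with}\quad\mathrm{res}_{K(n)}\kappa_n=D_nz_n\bmod J.$$
Uniqueness makes these classes compatible in $J$. Part (d) holds because $z_1=z_\infty$.

## 5. Proof of (a), (b) and (c)

### 5.1. Places not dividing $n$

Let $v\nmid n$, and let $w\mid v$ be a place of $K(n)$. The restriction map $Q(K_v,M)\to Q(K(n)_w,M)$ is injective. For $v\nmid p$ this holds because $I_w=I_v$. For $v\mid p$ it holds because $H^0(K(n)_w,M^-)=0$. By Lemma 4(i), $D_nz_n$ is Greenberg at $w$. Hence $\kappa_n$ is Greenberg at $v$.

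It remains to lift its localisation. For $v\nmid p$, the unramified cohomology of a module $W$ is $W^{I_v}/(\mathrm{Fr}_v-1)W^{I_v}$. The map $\mathbb T^{I_v}\to M^{I_v}$ is onto, by Lemma 3 if $v\mid N$ and trivially otherwise. So the class lifts.

For $v\mid p$, the class comes from $H^1(K_v,M^+)$. The group $H^1(K_v,\mathbb T^+)$ maps onto this one, because $H^2(K_v,\mathbb T^+\otimes_SJ)=0$ by Lemma 2. This proves (a).

### 5.2. Transversality

Let $n\ell\in\mathcal N_J$. We drop the subscript $\ell$ from $\sigma,\phi,F,a,q,d$ and put $H=G_{K(n\ell)}$. Choose cocycles $x,y:H\to\mathbb T$ representing $\mathrm{res}\,D_nz_n$ and $D_nz_{n\ell}$. By (4), we may change $y$ by a coboundary so that
$$y(\phi)=dF\,x(\phi).\tag{6}$$
The cocycle $u=D_\ell y$ represents $D_{n\ell}z_{n\ell}$. Both $y$ and $u$ are unramified at $w_\ell$.

By Lemma 1(ii),
$$u(\phi)=\frac{q(q-1)}2\,y(\phi),$$
which lies in $J\mathbb T$ because $q$ is odd and $q\in J$. Thus the localisation of $\kappa_{n\ell}$ vanishes on $\phi$ and on $H\cap I_\lambda$. These topologically generate the absolute Galois group of $K(n\ell)_{w_\ell}=K(\ell)_{w_\ell}$. This proves (b).

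### 5.3. The finite–singular relation

By (5), there is $b\in\mathbb T$ such that
$$(\sigma u-u)(h)=q\,y(h)-a\,x(h)+(h-1)b\qquad(h\in H).\tag{7}$$
We compute $b$ in two ways.

*Reduce (7) modulo $J$.* Choose a cocycle $\xi:G_K\to M$ representing $\kappa_{n\ell}$, adjusted by a coboundary so that $\xi|_H=u\bmod J$. Like any cocycle, it satisfies $(\sigma\xi-\xi)(h)=(h-1)\xi(\sigma)$. Since $q,a\in J$, equation (7) says that $\xi(\sigma)-b\in M$ is fixed by $H$. But $M^H=0$, so
$$\kappa_{n\ell}(\sigma)=b\bmod J.\tag{8}$$

*Evaluate (7) at $h=\phi$.* The left side vanishes by Lemma 1(ii). Hence, in $\mathbb T$,
$$(F^2-1)b=a\,x(\phi)-q\,y(\phi).\tag{9}$$
By (6) and (1), the right side equals
$$\big(a-(\ell+1)F\big)x(\phi)=(F^2-1)(F-a)\,x(\phi).$$
Lemma 1(i) lets us cancel $F^2-1$, giving $b=(F-a)\,x(\phi)$.

Finally, $a\in J$ and $x(\phi)\bmod J=\kappa_n(\phi)$. So (8) reads $\kappa_{n\ell}(\sigma)=F\kappa_n(\phi)$. This proves (c) and completes the proof of the Theorem. ∎

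## 6. The normalisation of (H3)

Both [LV, Proposition 8.7] and its model [Ho2, Proposition 2.3.2] are written without the factor $\theta_\ell$, and [Z] quotes the relation in that form.

**Where the factor comes from.** The class $X_c$ is the limit over $m$ of $U_p^{-m}$ times the Kummer image of
$$\mathrm{cor}_{K[cp^m]/K[c]}(P_{c,m}\otimes\zeta).$$
Here $P_{c,m}$ is a Hecke projection of a Heegner point, on the Jacobian of level $p^m$, and $G_{\mathbb Q}$ acts on $\zeta$ through $\Theta^{-1}$.

The Eichler–Shimura congruence behind both propositions concerns the untwisted points. It says that $P_{c\ell,m}$ and $\mathrm{Fr}_wP_{c,m}$ have the same reduction at every $w\mid\ell$. Now
$$(\mathrm{Fr}_wP_{c,m})\otimes\zeta=\theta_\ell\,\mathrm{Fr}_w(P_{c,m}\otimes\zeta).$$
Sum over conjugates and apply the Kummer map, which is Galois equivariant and whose localisation at $w$ depends only on the reduction. The result is (H3).

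**An independent check.** By (2), equation (9) can be written
$$a\,\big(Fb-x(\phi)\big)=q\,\big(db-y(\phi)\big).$$
Suppose that $T(\ell)$ is not a zero divisor in $R/pR$. Then $Fb\equiv x(\phi)\pmod q$. Since $F^2=1$ on $M$, this and (8) give (c). So at such primes the norm relation alone forces (c), with the same automorphism $F_\ell$, and (H3) is not needed. Compare [R, Chapter IV], where the congruence is deduced from norm relations in a $\mathbb Z_p$-extension.

**Zerman's Theorem A does not depend on the normalisation.** Suppose that (H3) were known only with $\eta_\ell\theta_\ell$ in place of $\theta_\ell$, for some units $\eta_\ell\in R^\times$. The printed form is the case $\eta_\ell=\theta_\ell^{-1}$. Parts (a), (b) and (d) do not depend on (H3), so only (c) is affected.

Assume (BI), as Theorem A does. Choose $g_m\in G_K$ acting on $T$ as the scalar $(1+p^m)^2$, and let $\tau_c$ be complex conjugation. Let $\mathcal Q_m$ be the set of $\ell\in\mathcal P$ whose Frobenius is conjugate to $\tau_cg_m$ in $\mathrm{Gal}(K(T/(\omega_m,p^{2m})T)/\mathbb Q)$. It is an infinite subset of $\mathcal P_{m,m}$.

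The ring $R$ is normal of dimension two, hence Cohen–Macaulay, so $R/\omega_mR$ has no $p$-torsion. For $\ell\in\mathcal Q_m$, determinants and traces give $\mathrm{ord}_p(\ell+1)=m$ and $a_\ell\in(\omega_m,p^{2m})$. Equation (9) now reads
$$\big(aF-(\ell+1)\big)b=\big(a-\eta_\ell(\ell+1)F\big)x(\phi).$$
Dividing by $\ell+1$ in $\mathbb T/\omega_m\mathbb T$ gives $b\equiv\eta_\ell F\,x(\phi)$ modulo $(\omega_m,p^m)$.

Take $\mathcal P'=\bigcup_m\mathcal Q_m$ and $\chi_{n,\ell}=\eta_\ell F_\ell$. A prime of $\mathcal P'\cap\mathcal P_{s,s}$ lies in some $\mathcal Q_m$ with $m\ge s$. So (K2) holds at that prime modulo $J_{t,s,s}$. These ideals are cofinal, and Theorem A follows.
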